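\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\para}[1]{\medskip\noindent{\bfseries #1:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of the KMT theorems]{One sign change and one swap:\\ a short proof of the KMT theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The KMT theorems}
Koml\'os, Major and Tusn\'ady~\cite{kmt1,kmt2} showed that a random walk can follow a Brownian motion, and an empirical process can follow a Brownian bridge, with only a logarithmic error. We give a short, self-contained proof of the following two forms of their results. Throughout, $Z$ is a standard Gaussian variable and $(S_k)_{k\ge0}$ is the simple symmetric random walk.

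\begin{theorem}[KMT-RW]\label{thm:rw}
There are a constant $C$ and a coupling of $(S_k)_{k\ge 0}$ with a standard Brownian motion $W$ such that, for all $n\ge2$ and $x>0$,
\[
\P\Big\{\max_{0\le k\le n}|S_k-W(k)|>C(\log n+x)\Big\}\le e^{-x}.
\]
\end{theorem}

\begin{theorem}[KMT-EP]\label{thm:ep}
Let $F_n$ be the empirical distribution function of $n$ independent uniform points in $[0,1]$, and let $G_n(t)=\sqrt n(F_n(t)-t)$. There is a constant $C$ such that, for each $n\ge2$, some coupling of $G_n$ with a standard Brownian bridge $W_0$ satisfies, for all $x>0$,
\[
\P\Big\{\sup_{0\le t\le1}\sqrt n\,|G_n(t)-W_0(t)|>C(\log n+x)\Big\}\le e^{-x}.
\]
\end{theorem}

These are the two embeddings proved by Krishnapur~\cite{kri}, with the addition that one coupling serves all $n$ in Theorem~\ref{thm:rw}.\footnote{The restriction $n\ge2$ only keeps $\log n$ away from zero. For $n=1$ our coupling has $|S_1-W(1)|=\big||W(1)|-1\big|$, so Theorem~\ref{thm:rw} remains true. In Theorem~\ref{thm:ep} one must then read $\log n$ as $\log 2$, because $G_1$ has a jump of size one and $W_0$ is continuous.}

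\subsection{The earlier approaches}
As in \cite{kri}, we divide a proof into Step~(A), which couples one discrete variable with a Gaussian, and Step~(B), which couples the paths.

For KMT-EP, Step~(A) is Tusn\'ady's lemma~\cite{tusnady}. The proofs of Bretagnolle and Massart~\cite{bm}, Massart~\cite{massart} and Carter and Pollard~\cite{cp} rest on Stirling's formula with careful control of the errors. Zubkov and Serov~\cite{zs}, following Alfers and Dinges~\cite{ad}, obtain very sharp binomial tail bounds from the beta integral by differentiating in the success probability. Step~(B) is a dyadic construction, for which we refer to Pollard~\cite[Chapter 10]{pollard}.

For KMT-RW, the dyadic construction conditions on the endpoints of the walk, so Step~(A) must also handle hypergeometric distributions. Lawler and Limic~\cite[Chapter 7]{ll} use local limit estimates for the conditioned walk. Chatterjee~\cite{chatterjee} uses Stein coefficients, followed by an induction on the length of a bridge; see \cite{bg,la} for later developments of the Stein approach. Krishnapur~\cite{kri} reworks Step~(A) for both theorems. He couples $2S_n$ with $S_{4n}$, by estimates on binomial coefficients or by Markov chains, treats the hypergeometric case similarly, and passes to a limit.

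\subsection{The univariate coupling lemma}
Let $T_n:\R\to\R$ be the odd non-decreasing function for which $T_n(Z)$ has the distribution of $S_n$. Its values at the jumps do not matter, and $T_0=0$. The pair $(T_n(Z),Z)$ is the quantile coupling. Both theorems will come from the following lemma alone.

\begin{lemma}[Tusn\'ady-type lemma]\label{lem:tusnady}
For every $n\ge1$, almost surely,
\[
|T_n(Z)|\le \sqrt n\,|Z|+3
\quad\text{and}\quad
|T_n(Z)-\sqrt n\,Z|\le 3+\frac{Z^2}{4}\Big(1\wedge\frac{|Z|}{\sqrt n}\Big).
\]
\end{lemma}

This contains \cite[Lemma 1]{kri}, where $n$ is large and the second bound is $Z^2+11$. The factor $\frac14$ is Tusn\'ady's, and the factor $1\wedge|Z|/\sqrt n$ is the improvement that Carter and Pollard obtained with unspecified constants.

\subsection{Our approach}
There is one idea for each step.

For Step~(A), we never estimate a binomial probability. We use only the ratio of two consecutive ones, which is $(n-s)/(n+s+2)$. If a density decays more slowly than this ratio, or more quickly, then the two distributions cross once, and that orders their tails. Two explicit densities give the following result.

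\begin{theorem}\label{thm:sandwich}
Let $g(u)=\sqrt{1-e^{-u^2}}$. For every $n\ge1$, almost surely,
\[
(n+1)\,g\Big(\frac{|Z|}{\sqrt{n+3}}\Big)-2\;\le\;|T_n(Z)|\;\le\;\sqrt{n+1}\,|Z|+2.
\]
\end{theorem}

For Step~(B) of KMT-RW, we do not condition on the endpoints. We pair each step in the left half of an interval with a step in the right half. Swapping the two members of a pair changes neither the law of the walk nor its increment over the interval. The difference between the increments over the two halves is twice a sum of fair signs, one for each pair whose members disagree, and Lemma~\ref{lem:tusnady} applies to that sum. Neither a hypergeometric coupling nor an estimate for bridges is needed.

\subsection{About the proofs}
\subsubsection{What is borrowed}
That one crossing implies stochastic order is classical~\cite[Chapter 1]{ss}. Crossing arguments appear in \cite{zs}, in the success probability, and in Wallace's bounds for Student's distribution~\cite{wallace}. Our $g$ is essentially the inverse of Wallace's normalizing transformation. The proof of \cite[Lemma 8]{kri} shows that a ratio of two binomial mass functions is monotone, and then locates its starting value by a limiting argument. For us the fact that both total masses equal one takes the place of such arguments.

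Swapping within pairs is the familiar symmetrization of Vapnik and Chervonenkis~\cite{vc}. We have not seen it used to construct the KMT coupling. The dyadic scheme is due to \cite{kmt1}, and Section~\ref{sec:ep} is a condensed form of the argument in \cite{pollard}.

\subsubsection{What is not done}
The original KMT-RW allows any centered step distribution with an exponential moment. Like \cite{chatterjee,kri}, we treat only steps $\pm1$. Our additive constant is $3$, where Tusn\'ady has $2$, and we make no effort to optimize $C$.

\subsection{Outline of the rest of the paper}
Section~\ref{sec:deduce} derives Lemma~\ref{lem:tusnady} from Theorem~\ref{thm:sandwich}, which is proved in Part~\ref{partI}. Part~\ref{partII} derives Theorems~\ref{thm:rw} and~\ref{thm:ep} from Lemma~\ref{lem:tusnady}. The appendix is not needed for these results. It shows that the other coupling statements of \cite{kri}, namely Lemmas 2, 3 and Theorems 4, 5, 6 there, also follow.

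\section{Proof of Lemma~\ref{lem:tusnady} from Theorem~\ref{thm:sandwich}}\label{sec:deduce}

Put $V=|T_n(Z)|$ and $u=|Z|/\sqrt n$. Since $ZT_n(Z)\ge0$, it suffices to show that
\begin{equation}\label{eq:goal}
nu-\tfrac14nu^2(1\wedge u)-3\;\le\; V\;\le\; nu+3 .
\end{equation}
If $u\le1$, then $\sqrt{n+1}\,|Z|\le nu+\frac12$, and if $u>1$, then $V\le n<nu$. This gives the upper bound.

Concavity of $1-e^{-x}$ gives $g(\lambda u)\ge\lambda g(u)$ for $0\le\lambda\le1$. Take $\lambda=\sqrt{n/(n+3)}$, for which $(n+1)\lambda\ge n-1$. As $g\le 1$ and $1-e^{-x}\ge xe^{-x/2}$ for $x\ge0$, Theorem~\ref{thm:sandwich} yields
\[
V\;\ge\; ng(u)-3\;\ge\; nu\,e^{-u^2/4}-3 .
\]
For $u\le1$, the lower bound in \eqref{eq:goal} follows from $e^{-u^2/4}\ge1-u^2/4$. For $1\le u\le u_0:=\sqrt{2\log2}$, it follows from $e^{-u^2/4}\ge1-u/4$, which holds at $0$ and at $u_0$, and in between by concavity. Finally, $\P\{u>u_0\}\le e^{-nu_0^2/2}=2^{-n}<\P\{V=n\}$. As $V$ increases with $u$, we have $V=n\ge n(u-u^2/4)$ when $u>u_0$. \qed

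\part{Coupling by a single change of sign}\label{partI}

\section{The comparison between $|S_n|$ and a density}

Write $X\preceq Y$ if $\P\{X>t\}\le\P\{Y>t\}$ for all $t$. Let $\Lambda$ be the set of non-negative integers with the parity of $n$, and put
\[
p_s=\P\{|S_n|=s\}\quad(s\in\Lambda),\qquad \rho(y)=\frac{(n-y)_+}{n+y+2}\quad(y\ge0).
\]
The function $\rho$ is non-increasing. We have $p_{s+2}=\rho(s)p_s$ for $s\ge1$, and $p_2=2\rho(0)p_0$ when $n$ is even.

\begin{lemma}\label{lem:cross}
Let $Y\ge0$ have density $f$.
\begin{enumerate}
\item If $f(y+2)\ge\rho(y)f(y)$ for all $y\ge0$, then $|S_n|\preceq Y+2$.
\item If $f(y+2)\le\rho(y)f(y)$ for all $y\ge0$, then $Y-2\preceq|S_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the difference of two mass functions on $\Lambda$ is non-positive up to some point and non-negative afterwards. Since its total is zero, all its tail sums are non-negative. We apply this twice.

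(1) Let $q_s=\P\{s-2\le Y<s\}$ for $s\in\Lambda$. This is the mass function of a variable that is at most $Y+2$. Integrating the hypothesis over $[s-2,s)\cap[0,\infty)$ gives $q_{s+2}\ge\rho(s)q_s$. So for $s\ge1$, the inequality $q_s\ge p_s$ implies $q_{s+2}\ge p_{s+2}$. Also $q_0=0$ when $n$ is even. Hence $q-p$ has non-negative tail sums.

(2) Let $q_s=\P\{s\le Y<s+2\}$ for $s\in\Lambda$, adding $\P\{Y<1\}$ to $q_1$ when $n$ is odd. This is the mass function of a variable that is at least $Y-2$. Integrating over $[s,s+2)$ gives $q_{s+2}\le\rho(s)q_s$. So $p_s\ge q_s$ implies $p_{s+2}\ge q_{s+2}$, and $p-q$ has non-negative tail sums.
\end{proof}

\section{Proof of Theorem~\ref{thm:sandwich}}

All three expressions in the theorem are non-decreasing functions of $|Z|$. It is therefore enough to prove the two inequalities with $\preceq$ in place of $\le$. Put $\nu=n+1$ and note that
\begin{equation}\label{eq:rho}
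\rho(y)=\exp\Big\{-2\artanh\frac{y+1}{\nu}\Big\}\qquad\text{for }0\le y<n.
\end{equation}

\para{Upper bound} The density of $Y=\sqrt\nu\,|Z|$ satisfies $f(y+2)/f(y)=e^{-2(y+1)/\nu}$. This is at least $\rho(y)$, because $\artanh t\ge t$. Apply Lemma~\ref{lem:cross}(1).

\para{Lower bound} Let $Y=\nu\,g(|Z|/\sqrt{\nu+2})$, so that $Z^2=-(\nu+2)\log(1-Y^2/\nu^2)$. With $t=y/\nu$, the density of $Y$ on $[0,\nu)$ is
\[
f(y)=c\,(1-t^2)^{\nu/2}\Big(\frac{-\log(1-t^2)}{t^2}\Big)^{-1/2}
=c\,(1-t^2)^{\nu/2}\Big(1+\frac{t^2}2+\frac{t^4}3+\cdots\Big)^{-1/2}.
\]
The last factor is decreasing, so $-(\log f)'(y)\ge t/(1-t^2)\ge\artanh t$. Integrate over $[y,y+2]$ and use the convexity of $\artanh$ on $[0,1)$. By \eqref{eq:rho}, this gives $f(y+2)\le\rho(y)f(y)$ when $y+2<\nu$. For larger $y$ we have $f(y+2)=0$. Apply Lemma~\ref{lem:cross}(2). \qed

\part{Coupling the paths}\label{partII}

\section{Dyadic intervals}

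Let $I=[a,b]$ have length $|I|$, left half $I'$ and right half $I''$. For a function $F$, write
\[
F(I)=F(b)-F(a),\qquad \nabla_IF=F(I')-F(I''),\qquad \|F\|_{\partial I}=|F(a)|\vee|F(b)|.
\]
A \emph{branch} is a sequence $I_0\supset I_1\supset\dots\supset I_m$ in which each interval is a half of the previous one. The value of $F$ at the midpoint of $I$ is $\frac12(F(a)+F(b))+\frac12\nabla_IF$. Hence, along a branch,
\begin{equation}\label{eq:branch}
\|F\|_{\partial I_m}\le\|F\|_{\partial I_0}+\frac12\sum_{j<m}|\nabla_{I_j}F|.
\end{equation}

For a Brownian motion $W$, let $Z_I=\nabla_IW/\sqrt{|I|}$. As $I$ runs over the dyadic subintervals of an interval $R$, these are independent standard Gaussians, independent of $W(R)$, because the Haar functions are orthonormal. The same variables $Z_I$ arise from the bridge $W(t)-tW(1)$ when $R=[0,1]$.

We use Lemma~\ref{lem:tusnady} with a random number of summands. For any integer $N\ge0$ and any $\mu>0$, it gives
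\begin{equation}\label{eq:basic}
|T_N(Z)-\sqrt\mu\,Z|\le3+\tfrac14Z^2+|Z|\,d\le 3+Z^2+d^2,
\end{equation}
where $d=|\sqrt N-\sqrt\mu|$. Finally, put $\kappa=\E[e^{(|Z|+3)^2/4}]<\infty$.

\section{Proof of Theorem~\ref{thm:rw}}

Start with $W$. Cut $[0,\infty)$ into the intervals $R_l=[2^l-1,2^{l+1}-1]$, $l\ge0$, and let $\zeta_l=2^{-l/2}W(R_l)$. We shall place a sign on each unit interval $[i-1,i]$, and $S_k$ will be the sum of the first $k$ signs. All uniform choices below use fresh randomness.

\para{The construction} First choose the $2^l$ signs in $R_l$ uniformly among the vectors with sum $T_{2^l}(\zeta_l)$. Then visit the dyadic subintervals $I$ of $R_l$ with $|I|\ge2$, longer ones first, and \emph{update} each as follows.
\begin{enumerate}
\item Pair the $i$th sign in $I'$ with the $i$th sign in $I''$. Call a pair discordant if its signs differ, and let $N_I$ be the number of discordant pairs.
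\item Choose $\varepsilon\in\{\pm1\}^{N_I}$ uniformly among the vectors with sum $T_{N_I}(Z_I)$.
\item For each $r\le N_I$, overwrite the $r$th discordant pair with $(\varepsilon_r,-\varepsilon_r)$.
\end{enumerate}

\para{The result is a simple random walk} Call a sign vector \emph{fair} if its entries are independent and uniform. The initial signs in $R_l$ are fair. Given everything that precedes the update of $I$, the variable $Z_I$ is standard Gaussian, so $\varepsilon$ is fair. Now, in a fair configuration, the orientations of the discordant pairs are fair given their positions and all the other signs. The update just resamples these orientations, so it preserves fairness. Different intervals $R_l$ are treated independently. Thus $S$ is a simple random walk.

An update does not change the sum of the signs in its own interval. Consequently the final walk satisfies
\begin{equation}\label{eq:haar}
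S(R_l)=T_{2^l}(\zeta_l),\qquad \nabla_IS=2\,T_{N_I}(Z_I).
\end{equation}

\para{The counts along a branch are independent} Fix a branch $R_m=I_0\supset\dots\supset I_m$, and write $N_j,Z_j$ for $N_{I_j},Z_{I_j}$. We claim that $N_0,\dots,N_{m-1}$ are independent, with $N_j\sim\mathrm{Bin}(|I_j|/2,\frac12)$.

Suppose that, given $N_0,\dots,N_{j-1}$, the signs in $I_j$ are fair just before its update. This holds for $j=0$. By the argument above, they are also fair just after the update. The count $N_j$ is determined by the products of the paired signs, which the update leaves unchanged. In a fair configuration these products are fair, and they are independent of the signs in any one half. So $N_j$ has the stated conditional distribution, and the signs in $I_{j+1}$ are fair given $N_0,\dots,N_j$. Those signs are not touched again until $I_{j+1}$ is updated. The claim follows by induction.

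\para{The error} Let $D(k)=S_k-W(k)$. Fix $k\ge1$ and put $m=\lfloor\log_2k\rfloor$. Then $k\in R_m$, and we choose a branch as above with $k$ an endpoint of $I_m$. Put $\mu_j=|I_j|/4$ and $d_j=|\sqrt{N_j}-\sqrt{\mu_j}|$. By \eqref{eq:haar},
\[
\tfrac12\nabla_{I_j}D=T_{N_j}(Z_j)-\sqrt{\mu_j}\,Z_j,
\qquad
\|D\|_{\partial R_m}\le\sum_{l\le m}|T_{2^l}(\zeta_l)-2^{l/2}\zeta_l|.
\]
So \eqref{eq:branch} and \eqref{eq:basic} give
\[
|D(k)|\le\Big[\sum_{l\le m}(3+\zeta_l^2)+\sum_{j<m}(3+Z_j^2)\Big]+\sum_{j<m}d_j^2 .
\]
The $2m+1$ terms in the bracket are independent. The $d_j$ are independent of one another, by the claim. Moreover $d_j\le|N_j-\mu_j|/\sqrt{\mu_j}$, which is distributed as $|S_h|/\sqrt{2h}$ with $h=|I_j|/2$. Hence $d_j\preceq|Z|+3$ by Lemma~\ref{lem:tusnady}. The Cauchy--Schwarz inequality now gives
\[
\E[e^{|D(k)|/8}]\le(\kappa^{2m+1}\kappa^m)^{1/2}.
\]
Summing over $1\le k\le n$, we get $\E[\exp(\frac18\max_{k\le n}|D(k)|)]\le n^A$ for all $n\ge2$, where $A$ is an absolute constant. Markov's inequality finishes the proof. \qed

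\section{Proof of Theorem~\ref{thm:ep}}\label{sec:ep}

Start with $W_0$ and its coefficients $Z_I$, and let $m=\lceil\log_2n\rceil$.

\para{The construction} Put $N_{[0,1]}=n$. Down to the dyadic intervals of length $2^{-m}$, define
\[
N_{I'}=\tfrac12\big(N_I+T_{N_I}(Z_I)\big),\qquad N_{I''}=N_I-N_{I'}.
\]
Given the counts in one generation, the variables $N_{I'}$ are independent and $\mathrm{Bin}(N_I,\frac12)$. This is how the counts of $n$ uniform points split. So if we scatter $N_I$ independent uniform points in each interval $I$ of length $2^{-m}$, we obtain a uniform sample of size $n$. The function
\[
D(t)=\sqrt n\,(G_n(t)-W_0(t))=nF_n(t)-nt-\sqrt n\,W_0(t)
\]
vanishes at $0$ and $1$, and $\nabla_ID=T_{N_I}(Z_I)-\sqrt{n|I|}\,Z_I$ whenever $|I|>2^{-m}$.

\para{The counts along a branch} Fix a branch $[0,1]=I_0\supset\dots\supset I_m$. Define $N_j,Z_j,d_j$ as before, now with $\mu_j=n2^{-j}$. By Lemma~\ref{lem:tusnady}, $|2N_{j+1}-N_j|\le\sqrt{N_j}\,(|Z_j|+3)$. Hence $|\sqrt{2N_{j+1}}-\sqrt{N_j}|\le|Z_j|+3$, and therefore
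\[
\sqrt2\,d_{j+1}\le d_j+|Z_j|+3 .
\]
Take $\ell^2$ norms over $j<m$. Since $d_0=0$ and $(\sqrt2-1)^{-2}<6$, we obtain
\begin{equation}\label{eq:d}
\sum_{j\le m}d_j^2\le6\sum_{j<m}(|Z_j|+3)^2 .
\end{equation}

\para{The error} On $I_m$, compare each function with its linear interpolation between the endpoints. As $\mu_m\le1$, the function $nF_n$ deviates from it by at most $N_m\le2+2d_m^2$. The function $\sqrt n\,W_0$ deviates by at most $\sqrt{\mu_m}\,B\le B$. Here $B$ is independent of $Z_0,\dots,Z_{m-1}$ and is distributed as $\sup|W_0|$, so $\P\{B>x\}\le2e^{-2x^2}$. By \eqref{eq:branch}, \eqref{eq:basic} and \eqref{eq:d},
\begin{align*}
\sup_{I_m}|D|&\le\frac12\sum_{j<m}(3+Z_j^2+d_j^2)+2+2d_m^2+B\\
&\le2+B+13\sum_{j<m}(|Z_j|+3)^2 .
\end{align*}
Thus $\E[\exp(\frac1{52}\sup_{I_m}|D|)]\le\kappa^m\,\E[e^{2+B}]$. Summing over the $2^m<2n$ branches gives $\E[\exp(\frac1{52}\sup_{[0,1]}|D|)]\le n^A$ for $n\ge2$, where $A$ is an absolute constant. Markov's inequality finishes the proof. \qed

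\section*{Appendix: The other univariate couplings}

Nothing above depends on this appendix.

\para{Binomial couplings} Lemma~\ref{lem:tusnady} gives
\[
\E[e^{\theta|T_n(Z)-\sqrt nZ|}]\le e^{3\theta}(1-\theta/2)^{-1/2}\qquad\text{for }0\le\theta<2,
\]
which is \cite[Lemma 2]{kri}. It also gives $|2T_n(Z)-T_{4n}(Z)|\le9+Z^2/2$, so \cite[Theorem 5]{kri} holds with any $\theta_0<1$.

Next we prove \cite[Theorem 4]{kri}, for every even $n\ge 2$. The variables $T_n(Z)$ and $T_{4n}(Z)$ have the same sign, and with $J=|T_{4n}(Z)|$ the assertion is
\[
J-\frac{J^2}{8n}-9\le2|T_n(Z)|\le J+2 .
\]
By Lemma~\ref{lem:tusnady}, $|Z|\ge z:=(J-3)_+/(2\sqrt n)$. Since $T_n$ is monotone, the same lemma gives $|T_n(Z)|\ge\sqrt n\,z-z^2/4-3$. This proves the left inequality.

For the right one, let $q_s=\P\{J\in\{2s-2,2s\}\}$ and $b_s=2^{-4n}\binom{4n+1}{2n+s}$ for $s\in\Lambda$. Pascal's rule gives $q_s=2b_s$ for $s\ge2$, and $q_0\le b_0$. For $s<n$, superadditivity of $\artanh$ and \eqref{eq:rho} give
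\[
\frac{b_{s+2}}{b_s}=e^{-2\artanh\frac{s}{2n+1}-2\artanh\frac{s+1}{2n+1}}\ge e^{-2\artanh\frac{2s+1}{2n+1}}\ge\rho(s).
\]
So $q_s\ge p_s$ implies $q_{s+2}\ge p_{s+2}$ for all $s\in\Lambda$. As in Lemma~\ref{lem:cross}, this gives $2|S_n|\preceq J+2$. Both $|T_n(Z)|$ and $J$ increase with $|Z|$, so the inequality holds almost surely.

\para{Hypergeometric couplings} Let $S_k[n,s]$ have the distribution of $S_k$ given $S_n=s$. Put $H_k=S_k[n,s]-ks/n$ and $\sigma_k^2=k(n-k)/n$. The next lemma is \cite[Lemma 3]{kri}, due to Chatterjee~\cite{chatterjee}, without the restriction $n/3\le k\le2n/3$.

\begin{lemma}\label{lem:hyper}
There is $\theta_1>0$ such that, for all $n\ge2$, all $0\le k\le n$ and all possible values $s$ of $S_n$, the quantile coupling satisfies
\[
\E[e^{\theta|H_k-\sigma_kZ|}]\le e^{1+8\theta^2s^2/n}\qquad\text{for }0\le\theta\le\theta_1.
\]
\end{lemma}

We use two standard facts. Among all couplings of two given laws, the quantile coupling minimizes $\E[\varphi(X-Y)]$ for every convex $\varphi\ge0$~\cite{css}. A martingale with $r$ increments bounded by $c$ moves by $x$ or more with probability at most $2e^{-x^2/(2rc^2)}$~\cite{azuma}.

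\begin{proof}
Fix $n,s,\theta$, and call the expectation $a_k$. It is finite, $a_k=a_{n-k}$, and $a_k\ge a_0=1$. So we may choose $1\le k\le n/2$ for which $a_k$ is largest.

Given $S_n=s$, pair step $i$ with step $k+i$ for $i\le k$, and let $N$ count the discordant pairs. Their orientations are fair given $(H_{2k},N)$. So $H_k$ is distributed as $\frac12H_{2k}+T_N(Z)$, with $Z$ independent of $(H_{2k},N)$. Let $Z'$ be a standard Gaussian, quantile coupled with $H_{2k}$, such that $(Z',H_{2k},N)$ is independent of $Z$. Then $\frac12\sigma_{2k}Z'+\sqrt{k/2}\,Z$ is Gaussian with variance $\sigma_k^2$. Put $\Delta=|T_N(Z)-\sqrt{k/2}\,Z|$. Optimality and Cauchy--Schwarz give $a_k^2\le a_{2k}\,\E[e^{2\theta\Delta}]$. Since $a_{2k}\le a_k$, we conclude that $a_k\le\E[e^{2\theta\Delta}]$.

Now $\E[N]=k(n^2-s^2)/(2n(n-1))$, whence $|\E[N]-k/2|\le\sqrt{k/2}\,(1+|s|/\sqrt n)$. Exchanging two steps changes $N$ by at most $2$. Revealing the first $2k$ steps one at a time therefore gives a martingale with increments bounded by $2$. So $\xi=|N-\E[N]|/\sqrt{k/2}$ satisfies $\P\{\xi\ge x\}\le2e^{-x^2/32}$. By the first inequality in \eqref{eq:basic},
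\begin{align*}
2\theta\Delta&\le2\theta\big(3+\tfrac14Z^2+|Z|(1+\xi+|s|/\sqrt n)\big)\\
&\le8\theta^2s^2/n+8\theta+(\tfrac18+3\theta)Z^2+2\theta\xi^2 .
\end{align*}
As $\theta\to0$, the expectation of $\exp\{8\theta+(\frac18+3\theta)Z^2+2\theta\xi^2\}$ tends to $2/\sqrt3<e$, uniformly in $n,k,s$. The lemma follows.
\end{proof}

Finally, let $n$ be even, and couple $W_1=S_k[n,0]$, $W_2=S_{4k}[4n,0]$ and $H_k$ to the same $Z$. Lemma~\ref{lem:hyper} compares them with $\sigma_kZ$, $2\sigma_kZ$ and $\sigma_kZ$ respectively. For $0\le\theta\le\theta_1/12$, the Cauchy--Schwarz and Jensen inequalities give
\[
\E[e^{\theta|2W_1-W_2|}]\le e^{1/3}<\tfrac32,\qquad \E[e^{\theta|W_1-H_k|}]\le e^{1+16\theta^2s^2/n}.
\]
This is \cite[Theorem 6]{kri}.

\end{document}
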